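\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{con}{Construction}

\begin{document}

\title{K\"ahler Solvmanifolds and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of compact K\"ahler solvmanifolds up to
biholomorphism is derived from Liouville's theorem, applied to the
periods of the fibers of the Albanese map. No results on K\"ahler
groups or on K\"ahler nilmanifolds are used.
\end{abstract}

\maketitle

Throughout, a solvmanifold means a compact space $G/\Gamma$, where $G$
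is a connected, simply connected solvable Lie group and $\Gamma$ is
discrete. We call it K\"ahler if it is given a complex structure and a
K\"ahler metric; no compatibility with the action of $G$ is required.
The main theorem of Arapura's paper \cite{a} says that, as complex
manifolds, these are all quotients of tori of an explicit kind
introduced by Hasegawa \cite{h2}. The purpose of this note is to give a
short proof by classical methods. The idea is to lift the Albanese map
to a proper map onto $\C^n$. A dimension count shows that degree one
classes on the total space inject into the cohomology of a smooth
fiber, and Liouville's theorem shows that their Hodge norms do not
depend on the fiber. The covering group therefore acts on these classes
through a finite group, and the rest is elementary.

The proofs of Arapura, Hasegawa \cite{h3}, and Baues and Cort\'es
\cite{bc} all pass through two substantial theorems.\footnote{Hasegawa
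\cite{h3} points out that the identification of the Albanese map with
the canonical torus fibration in \cite{a} is not justified. We do not
use it.} The first, due to Arapura and Nori \cite{an}, is that
polycyclic K\"ahler groups are virtually nilpotent. It rests on the
theory of cohomology jump loci of rank one local systems \cite{be},
Kronecker's theorem on algebraic integers, and algebraic hulls.
(Brudnyi's approach \cite{br} also depends on jump loci.) The second is
that K\"ahler nilmanifolds are tori \cite{bg1, h1}, which is applied by
way of Malcev's theory and proved from Nomizu's theorem together with
hard Lefschetz or formality. We need neither theorem and none of these
tools, and the nilpotent case does not have to be treated separately.

Several of our steps have precedents. Lemma~\ref{lemma:norm} is a weight
one version of the argument behind the theorem of the fixed part of
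Griffiths and Schmid \cite{g, s}. Working with the reciprocal of the
norm, as Miyachi \cite{mi} does for extremal length, spares us any
estimate near singular fibers. The facts about fibers that we obtain by
counting dimensions were proved topologically, in greater generality, by
Koll\'ar and Pardon \cite{kp}. The use of a surjective Albanese map to
exclude nonabelian nilpotent quotients goes back to Campana \cite{c}.
That a K\"ahler homotopy torus is a complex torus is shown in \cite{bc},
where it is also traced to Catanese. Our final analysis of the affine
action is close to Hasegawa's \cite{h3}. What seems to be new is
the use of the Hodge norm on the Albanese fibers to replace the two
theorems above.

We first record the standard facts that will be quoted. Cohomology has
real coefficients unless others are shown. A group is poly-$\Z$ if it
has a finite subnormal series with infinite cyclic factors. The number
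$h$ of factors is additive in extensions. Subgroups of such a group are
again poly-$\Z$, and its first Betti number satisfies $1\le b_1\le h$
unless the group is trivial.

\begin{enumerate}
\item[(F1)] A solvmanifold is aspherical, and its fundamental group has
a poly-$\Z$ subgroup of finite index \cite[4.6, 4.28]{r}.

\item[(F2)] A poly-$\Z$ group $K$ is a Poincar\'e duality group of
dimension $h=h(K)$ \cite{bi, jw}. Thus its cohomological dimension is
$h$, and if $H^h(K)\ne 0$, then this space is a line and the cup product
$H^1(K)\times H^{h-1}(K)\to H^h(K)$ is a perfect pairing.

\item[(F3)] In a holomorphic family of compact K\"ahler manifolds $F_y$,
the subspace $H^{1,0}(F_y)\subset H^1(F_y,\C)$ varies holomorphically
\cite[\S 10.2]{v}.

\item[(F4)] (Liouville) On the complement of a proper analytic subset of
$\C^n$, a plurisubharmonic function which is bounded above is constant.
Indeed it extends to $\C^n$ \cite[I, \S 5]{d}, and is then constant on
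every line.

\item[(F5)] Given a holomorphic map between manifolds of equal
dimension, the local degree at an isolated point of a fiber is positive,
and it equals $1$ only if the Jacobian is nonzero there
\cite[\S 5.2]{gh}.
\end{enumerate}

Let $(F,\omega)$ be a compact K\"ahler manifold of pure dimension
$m\ge 1$, possibly disconnected. The alternating form
$$Q(a,b)=\int_F a\wedge b\wedge\omega^{m-1}$$
on $H^1(F,\C)$ vanishes on $H^{1,0}$, and $iQ(\phi,\bar\phi)>0$ for
$0\ne\phi\in H^{1,0}$. Each real class $u$ equals $\im\phi$ for a unique
$\phi\in H^{1,0}$, and its Hodge norm is defined by
$$\|u\|^2=\tfrac{i}{2}\,Q(\phi,\bar\phi)=Q(\re\phi,\im\phi).$$
This formula shows in particular that $Q$ is nondegenerate.

\begin{lemma}\label{lemma:norm}
Let $B$ be the complement of a proper analytic subset of $\C^n$. Let
$M\to B$ be a proper holomorphic submersion from a K\"ahler manifold,
with fibers $F_y$ of dimension $m\ge1$. For $u\in H^1(M)$, the Hodge
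norm $\|u\|_y$ of $u|_{F_y}$ is independent of $y$.
\end{lemma}

\begin{proof}
The map is a $C^\infty$ fiber bundle. Over a small ball we may therefore
identify the spaces $H^1(F_y)$ with each other. Then $u|_{F_y}$ and $Q$
are constant, because $u$ and $[\omega]$ are classes on $M$. As $B$ is
connected, we may assume that $u|_{F_y}\ne 0$ for all $y$.

Over the ball, choose a real symplectic basis
$e_1,\dots,e_g,e_1',\dots,e_g'$, with $Q(e_j,e_k')=\delta_{jk}$ and
$e_1'=u|_{F_y}$. The form $Q(\phi,\bar\phi)$ vanishes on the complex
span of the $e_k'$, so this span is a complement to $H^{1,0}(F_y)$.
Hence $H^{1,0}(F_y)$ has a basis
$$\phi_j=e_j+\sum_k\tau_{jk}(y)\,e_k'.$$
The period matrix $\tau$ is holomorphic by (F3), and symmetric since
$Q(\phi_j,\phi_k)=0$. Put $S=\im\tau$. For $x\in\R^g$ and
$\phi=\sum x_j\phi_j$ we have
$$\im\phi=\sum_k(Sx)_k\,e_k',\qquad Q(\re\phi,\im\phi)=x^tSx.$$
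So $S$ is positive definite, and the choice $Sx=(1,0,\dots,0)^t$ gives
$\|u\|_y^2=(S^{-1})_{11}$. The Cauchy--Schwarz inequality for $S$ reads
$x_1^2\le (S^{-1})_{11}\,x^tSx$, with equality for multiples of that
same vector. Therefore
$$-\frac{1}{\|u\|_y^2}
=\max_{x\in\R^g,\ x_1=1}\bigl(-\im\, x^t\tau(y)x\bigr).$$
The left side is continuous and negative on all of $B$. The formula
exhibits it locally as a maximum of pluriharmonic functions, so it is
plurisubharmonic. By (F4) it is constant.
\end{proof}

Now let $(X,\omega)$ be a compact aspherical K\"ahler manifold of
complex dimension $d$ whose fundamental group $\Gamma$ is poly-$\Z$. The
Albanese map $\alpha:X\to A=\C^n/\Lambda$ is holomorphic, and identifies
$\Lambda$ with $H_1(X,\Z)/\text{torsion}$ \cite[p.~331]{gh}. It gives an
exact sequence
$$1\to K\to\Gamma\to\Lambda\to 0.$$
Let $\hat X=X\times_A\C^n$ be the covering of $X$ with fundamental group
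$K$. The projection $f:\hat X\to\C^n$ is proper and
$\Lambda$-equivariant, and has the same fibers as $\alpha$. Asphericity
gives $H^*(\hat X)=H^*(K)$ and, by (F2), $h(\Gamma)=2d$. Thus
$h(K)=2m$, where $m=d-n$.

\begin{lemma}\label{lemma:finite}
The fibers of $\alpha$ have dimension at most $m$, and $\alpha$ is a
submersion at some point. The group $\Lambda$ acts on $H^1(K)$ through a
finite quotient.
\end{lemma}

\begin{proof}
If a fiber of $f$ has a component of dimension $k$, then $\omega^k$ has
positive integral over it. By Stokes' theorem for analytic sets
\cite[\S 0.2]{gh}, the class $[\omega^k]\in H^{2k}(K)$ is nonzero. So
$k\le m$ by (F2). At a point where $d\alpha$ attains its largest rank
$r$, the fiber has dimension $d-r$. Hence $r\ge d-m=n$.

For the last statement we may assume that $m\ge 1$, since otherwise
$K=1$. By the theorems of Remmert and Sard, the critical values of $f$
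form a proper analytic subset of $\C^n$. Over its complement $B$, the
map $f$ is a fiber bundle with nonempty fibers $F_y$ of dimension $m$.
The class $[\omega^m]\in H^{2m}(K)$ is nonzero on each $F_y$. If
$0\ne u\in H^1(K)$, then $[\omega^m]=u\cup v$ for some $v$ by (F2), and
so $u|_{F_y}\ne0$. Thus $\|\cdot\|_y$ is a norm on $H^1(K)$.

An element $\lambda\in\Lambda$ maps $F_y$ onto $F_{y+\lambda}$ by a
holomorphic isometry. Lemma~\ref{lemma:norm} now gives
$$\|\lambda^*u\|_y=\|u\|_{y+\lambda}=\|u\|_y.$$
So $\Lambda$ preserves both a norm and the lattice $H^1(K,\Z)$, and its
image in $GL(H^1(K))$ is finite.
\end{proof}

\begin{lemma}\label{lemma:cover}
Some finite unramified cover of $X$ is biholomorphic to a complex torus.
\end{lemma}

\begin{proof}
Every connected finite cover satisfies the same hypotheses as $X$, and
has $b_1\le 2d$. Replace $X$ by one for which $b_1$ is largest. By
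lemma~\ref{lemma:finite}, a subgroup $\Lambda'\subset\Lambda$ of finite
index acts trivially on $H^1(K)$. Consider the map
$$\alpha':X'=\hat X/\Lambda'\longrightarrow A'=\C^n/\Lambda'.$$
It is a submersion somewhere, so
$\int_{X'}\alpha'^*\nu\wedge\omega^m>0$ for a positive volume form $\nu$
on $A'$. Every nonzero homogeneous class on $A'$ divides $[\nu]$, and
therefore $\alpha'^*$ is injective on cohomology. The five term sequence
of the extension $1\to K\to\pi_1(X')\to\Lambda'\to0$ is
$$0\to H^1(A')\to H^1(X')\to H^1(K)\to H^2(A')
\xrightarrow{\ \alpha'^*\ } H^2(X').$$
It shows that $b_1(X')=2n+b_1(K)=b_1(X)+b_1(K)$. By maximality
$b_1(K)=0$, and since $K$ is poly-$\Z$, it is trivial.

Consequently $m=0$, and $\alpha$ is a homotopy equivalence, so it has
degree $\pm1$. Its fibers are finite by lemma~\ref{lemma:finite}. The
degree is the sum of the local degrees over any fiber, so by (F5) each
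fiber is a single point at which the Jacobian is nonzero. Thus $\alpha$
is biholomorphic.
\end{proof}

Here are the examples of \cite[Construction 1]{a}, with the choices
written out.

\begin{con}
Start from an extension
$$0\to\Z^{2m}\to\Gamma\stackrel{p}{\to}\Z^{2n}\to0,$$
with conjugation action $\rho:\Z^{2n}\to GL(2m,\Z)$, and suppose that
\begin{enumerate}
\item[(a)] the image of $\rho$ is finite;
\item[(b)] $\rho$ is the restriction of a Lie group homomorphism
$\R^{2n}\to GL(2m,\R)$;
\item[(c)] $\rho(\Z^{2n})$ commutes with a complex structure $J_0$ on
$\R^{2m}$;
\item[(d)] the extension class is a torsion element of
$H^2(\Z^{2n},\Z^{2m})$.
\end{enumerate}
Since $H^2(\Z^{2n},\R^{2m})=H^2(\Z^{2n},\Z^{2m})\otimes\R$, condition
(d) holds exactly when the pushout of the extension along
$\Z^{2m}\subset\R^{2m}$ splits. A splitting amounts to a map
$c:\Gamma\to\R^{2m}$ such that
\begin{equation}\label{eq:c}
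c(\gamma\delta)=c(\gamma)+\rho(\gamma)c(\delta),\qquad
c|_{\Z^{2m}}=\text{the inclusion},
\end{equation}
where $\rho(\gamma)$ stands for $\rho(p(\gamma))$. Then $(c,p)$ embeds
$\Gamma$ as a cocompact lattice in the solvable group
$\R^{2m}\rtimes\R^{2n}$ defined by (b). Left multiplication by $\gamma$
is
\begin{equation}\label{eq:action}
\gamma(w,z)=\bigl(\rho(\gamma)w+c(\gamma),\ z+p(\gamma)\bigr).
\end{equation}
This preserves $J=J_0\oplus J_1$ for any complex structure $J_1$ on
$\R^{2n}$, and by (a) it preserves a flat Hermitian metric as well. The
quotient is a K\"ahler solvmanifold.
\end{con}

\begin{thm}\label{thm:1}
If $X=G/\Gamma$ is a K\"ahler solvmanifold, then $X$ is biholomorphic to
a manifold given by Construction 1.
\end{thm}

\begin{proof}
By (F1) and lemma~\ref{lemma:cover}, $X$ is finitely covered by a
complex torus $V/\Delta$. After shrinking $\Delta$, we may assume that
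it is normal in $\Gamma$. Then $\Gamma$ acts holomorphically on $V$ with
quotient $X$. The derivative $\rho(\gamma)$ of $\gamma\in\Gamma$ is
$\Delta$-periodic, hence constant. So the action is complex affine, and
$\rho(\Gamma)$ is finite.

As before, let $K$ be the kernel of
$\Gamma\to H_1(X,\Z)/\text{torsion}$. Let $\g$ be the Lie algebra of
$G$. The map $\g\to\g/[\g,\g]$ integrates to a homomorphism from $G$
onto a vector group. Its kernel $N$ is connected and simply connected,
and is nilpotent by Lie's theorem. A vector group is abelian and torsion
free, so $K\subset N$ and $K$ is nilpotent.

Write $t_v$ for translation by $v$. For $\gamma\in\Gamma$ and
$v\in\Delta$,
\begin{equation}\label{eq:comm}
\gamma t_v\gamma^{-1}t_v^{-1}=t_{(\rho(\gamma)-1)v}\in K\cap\Delta.
\end{equation}
If $\gamma\in K$, we can iterate this and use the nilpotence of $K$ to
see that $\rho(\gamma)$ is unipotent. Having finite order, it is the
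identity. Thus $K$ consists of translations, and we regard it as a
discrete subgroup of $V$.

Since $\rho(\Gamma)$ is finite, $V$ is the direct sum of the complex
subspace $W=\sum_\gamma(\rho(\gamma)-1)V$ and the complex subspace $U$
of fixed vectors. On $W\oplus U$ the action has the form
\eqref{eq:action}, where $c:\Gamma\to W$ is a crossed homomorphism and
$p:\Gamma\to U$ is a homomorphism. The latter must vanish on $K$, so
$K\subset W$. By \eqref{eq:comm}, $K$ spans $W$ over $\R$, so it is a
lattice in $W$. The free abelian group $\Gamma/K$ contains
$\Delta/(K\cap\Delta)$ with finite index, and therefore has rank
$\dim_\R V-\dim_\R W=\dim_\R U$. Its image under $p$ spans $U$, because
$p(\Delta)$ does. Hence $p$ maps $\Gamma/K$ isomorphically onto a
lattice in $U$.

Use bases of these lattices to identify $(W,K)$ with
$(\R^{2m},\Z^{2m})$ and $(U,p(\Gamma))$ with $(\R^{2n},\Z^{2n})$.
Conjugation on $K$ is given by $\rho|_W$, so (a) and (c) hold. The map
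$c$ satisfies \eqref{eq:c}, which gives (d). Finally, $\rho|_W$ is a
complex representation of $\Z^{2n}$ with finite image, and so is a sum
of characters $\Z^{2n}\to U(1)$. Each of these extends to $\R^{2n}$,
which gives (b). With $J_0$ and $J_1$ the complex structures of $W$ and
$U$, Construction 1 produces exactly the given action of $\Gamma$ on
$V$.
\end{proof}

The statements conjectured by Hasegawa \cite{h2} and by Benson and
Gordon \cite{bg2} can be read off from this. For the second, \cite{a}
and \cite{bc} invoke Saito's rigidity theorem, but a direct argument is
available.

\begin{cor}
Every K\"ahler solvmanifold is a finite quotient of a complex torus, and
is a holomorphic fiber bundle whose base and fiber are complex tori.
\end{cor}

\begin{proof}
The torus is $V/\Delta$. By \eqref{eq:action}, the projection $V\to U$
induces a locally trivial bundle $X\to U/p(\Gamma)$ with fiber $W/K$.
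\end{proof}

\begin{cor}
Suppose that $G$ is completely solvable, meaning that
$\operatorname{ad}\xi$ has only real eigenvalues for all $\xi\in\g$.
Then any K\"ahler solvmanifold $G/\Gamma$ is a complex torus.
\end{cor}

\begin{proof}
Let $\gamma\in\Gamma$ and $T=\Ad\gamma$. The adjoint representation of
the connected group $G$ is triangular over $\R$, so $T$ has positive
eigenvalues. Some power $\gamma^r$, $r\ge1$, acts on $V$ by a
translation, and so commutes with $K$. Since $\exp:[\g,\g]\to N$ is
bijective, $T^r-1$ kills $\log K$. As $1+T+\dots+T^{r-1}$ is invertible,
$T-1$ kills $\log K$ too. So $\gamma$ commutes with $K$, which means
that $\rho(\gamma)=1$. Thus $\Gamma$ acts by translations.
\end{proof}

The method also yields the bimeromorphic form of the classification
\cite[Theorem 2]{a}.

\begin{thm}
Theorem~\ref{thm:1} remains true for a solvmanifold $X$ with a complex
structure which is merely bimeromorphic to a compact K\"ahler manifold.
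\end{thm}

\begin{proof}
The K\"ahler metric entered only through lemma~\ref{lemma:cover}. The
new hypothesis passes to finite covers, so we may assume that $\Gamma$
is poly-$\Z$. By Hironaka's elimination of indeterminacies, there is a
modification $\mu:Y\to X$ with $(Y,\omega)$ compact K\"ahler.
Modifications of compact manifolds preserve fundamental groups and
holomorphic $1$-forms. So the Albanese map $\alpha:Y\to A$ factors as
$\beta\circ\mu$ with $\beta:X\to A$ holomorphic. We repeat the proofs of
lemmas~\ref{lemma:finite} and \ref{lemma:cover}, taking fibers and
integrals in $Y$ and its covers. Two points need a different argument.

\begin{itemize}
\item \emph{The map $\alpha$ is a submersion somewhere, and some class
in $H^{2m}(K)$ is nonzero on its smooth fibers.} Let $Z=\alpha(Y)$ have
dimension $k$, and let $\theta$ be a K\"ahler form on $A$. Over a
connected dense Zariski open subset of $Z$, the map $\alpha$ is a fiber
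bundle, with fiber $F$ say. For every closed $2(d-k)$-form $\eta$ on
$Y$,
$$\int_Y\alpha^*\theta^k\wedge\eta=\int_Z\theta^k\cdot\int_F\eta.$$
Taking $\eta=\omega^{d-k}$ shows that $[\beta^*\theta^k]\ne0$. By
Poincar\'e duality on $X$ and the same formula, there is a class
$\kappa\in H^{2(d-k)}(X)$ with $\int_F\mu^*\kappa\ne0$. The map $F\to X$
lifts to $\hat X$, so the image of $\kappa$ in $H^{2(d-k)}(K)$ is
nonzero. Hence $d-k\le m$, that is, $k=n$. The class $\kappa$ now takes
the place of $[\omega^m]$ in lemma~\ref{lemma:finite}. As in
lemma~\ref{lemma:cover}, we get $K=1$ after passing to a finite cover.

\item \emph{If $K=1$, then $\beta$ is biholomorphic.} It is a homotopy
equivalence, so each regular value has exactly one preimage. Let $R$ be
the divisor of its Jacobian. By (F5), no point of $R$ is isolated in its
fiber. Positive dimensional components of fibers lie in $R$, so
$\beta|_R$ has rank less than $d-1$ at every smooth point of the
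support of $R$. Therefore all classes in
$H^{2d-2}(X)=\beta^*H^{2d-2}(A)$ have integral zero over $R$, and
$[R]=0$ in $H^2(X)$. The effective divisor $\mu^*R$ on the K\"ahler
manifold $Y$ then has zero volume, so $R=0$. Thus $\beta$ is a covering
of degree one. \qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{BG2}

\bibitem[A]{a} D. Arapura, {\em K\"ahler solvmanifolds},
Internat. Math. Res. Not. (2004), no. 3; arXiv:math/0306368

\bibitem[AN]{an} D. Arapura, M. Nori, {\em Solvable fundamental groups
of algebraic varieties and K\"ahler manifolds},
Compositio Math. 116 (1999)

\bibitem[BC]{bc} O. Baues, V. Cort\'es, {\em Aspherical K\"ahler
manifolds with solvable fundamental group}, Geom. Dedicata 122 (2006)

\bibitem[Be]{be} A. Beauville, {\em Annulation du $H^1$ pour les
fibr\'es en droites plats}, Lecture Notes in Math. 1507, Springer (1992)

\bibitem[BG1]{bg1} C. Benson, C. Gordon, {\em K\"ahler and symplectic
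structures on nilmanifolds}, Topology 27 (1988)

\bibitem[BG2]{bg2} C. Benson, C. Gordon, {\em K\"ahler structures on
compact solvmanifolds}, Proc. AMS 108 (1990)

\bibitem[Bi]{bi} R. Bieri, {\em Gruppen mit Poincar\'e-Dualit\"at},
Comment. Math. Helv. 47 (1972)

\bibitem[Br]{br} A. Brudnyi, {\em Solvable matrix representations of
K\"ahler groups}, Differential Geom. Appl. 19 (2003)

\bibitem[C]{c} F. Campana, {\em Remarques sur les groupes de K\"ahler
nilpotents}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995)

\bibitem[D]{d} J.-P. Demailly, {\em Complex analytic and differential
geometry}, online book (2012)

\bibitem[G]{g} P. Griffiths, {\em Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES 38 (1970)

\bibitem[GH]{gh} P. Griffiths, J. Harris, {\em Principles of algebraic
geometry}, Wiley (1978)

\bibitem[H1]{h1} K. Hasegawa, {\em Minimal models of nilmanifolds},
Proc. AMS 106 (1989)

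\bibitem[H2]{h2} K. Hasegawa, {\em A class of compact K\"ahlerian
solvmanifolds and a general conjecture}, Geom. Dedicata 78 (1999)

\bibitem[H3]{h3} K. Hasegawa, {\em A note on compact solvmanifolds with
K\"ahler structures}, Osaka J. Math. 43 (2006); arXiv:math/0406227

\bibitem[JW]{jw} F. E. A. Johnson, C. T. C. Wall, {\em On groups
satisfying Poincar\'e duality}, Ann. Math. 96 (1972)

\bibitem[KP]{kp} J. Koll\'ar, J. Pardon, {\em Algebraic varieties with
semialgebraic universal cover}, J. Topology 5 (2012)

\bibitem[M]{mi} H. Miyachi, {\em Extremal length functions are
log-plurisubharmonic}, arXiv:1505.06785

\bibitem[R]{r} M. S. Raghunathan, {\em Discrete subgroups of Lie
groups}, Springer (1972)

\bibitem[S]{s} W. Schmid, {\em Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. 22 (1973)

\bibitem[V]{v} C. Voisin, {\em Hodge theory and complex algebraic
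geometry I}, Cambridge Univ. Press (2002)

\end{thebibliography}
\end{document}
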